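# Liouville phenomenon for nonlinear Klein-Gordon equations without growth conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the linear Klein-Gordon equation in a spacelike quarter-plane, the values on one characteristic ray determine a solution only under a growth restriction. We show that superlinearity can replace that restriction. Every real solution of the sinh-Gordon equation is determined by its values on one ray. For general defocusing nonlinearities with the Keller–Osserman property, we prove an exact energy identity for solutions of arbitrary growth. Under a positive mass, it follows that data of finite energy and finite boost energy have exactly one solution, which yields a nonlinear Hankel transform. The Keller–Osserman condition is necessary. The restriction on the data cannot simply be omitted: for subexponential nonlinearities, including $u+u^3$ and every nonlinear Taylor polynomial of $\sinh u$, we construct two distinct smooth solutions that agree on the ray. We also prove a Liouville theorem in all higher dimensions.

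## Overview of the paper

The uniqueness theorems are stated in Subsection 1.4, and the results on their sharpness in Subsection 1.5. Section 2 recalls the elementary theory of the characteristic problem. Section 3 is devoted to the sinh-Gordon equation. Section 4 contains a weighted estimate, which is applied to general nonlinearities in Section 5 and to higher dimensions in Section 6. The counterexamples are constructed in Section 7.

## 1. Introduction

### 1.1. The uniqueness problem and its origin

A solution of the linear Klein-Gordon equation in a spacelike quarter-plane may be prescribed freely on both boundary rays. Hedenmalm [H], continuing unpublished work of Bakan, found sharp growth restrictions under which the values on one ray suffice. He asked whether the sinh-Gordon equation has distinguished classes of global stable solutions, with corresponding uniqueness principles. He also raised the question of higher dimensions. We answer the first question, for a large class of equations, and give a nonlinear result on the second.

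We reverse the sign of the variable $y$ of [H] and study real solutions of
$$u_{xy}=V'(u)\tag{1.1.1}$$
in the quarter-plane $\mathcal Q=\mathbb R_{\ge0}\times\mathbb R_{\ge0}$, or in a half-strip $\Sigma_A=[0,A]\times\mathbb R_{\ge0}$. In the variables $t=y-x$ and $x_1=x+y$, the equation reads $u_{tt}-u_{x_1x_1}+V'(u)=0$, and $\mathcal Q$ is the spacelike wedge $x_1\ge|t|$. The linear equation has $V=\frac12u^2$, and the sinh-Gordon equation has $V=\cosh u-1$.

The *data* of $u$ are $f(x)=u(x,0)$ and $g(y)=u(0,y)$. A *solution* is a continuous function with
$$u(x,y)=f(x)+g(y)-g(0)+\int_0^x\!\!\int_0^yV'(u).\tag{1.1.2}$$
It has *locally finite energy* if $f$ and $g$ are in $H^1$ on bounded intervals. Solutions are never assumed to satisfy a growth bound. This generality is not vacuous: for $V\ge0$, smooth Cauchy data of arbitrary growth evolve globally.

### 1.2. The elliptic model and earlier work

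The elliptic model in [H] is the Phragmén–Lindelöf principle. Ours is the theorem of Keller [Ke] and Osserman [O], and the related uniqueness theorem of Brezis [B], in which superlinearity replaces conditions at infinity. Those results rest on the maximum principle, which is unavailable for sign-changing solutions of (1.1.1).

Baez, Segal and Zhou [BSZ] solved nonlinear characteristic problems within the class of finite-energy solutions. Criteria for global solvability and blow-up in such problems are given in [Kh] and [Ki]. Ionescu and Klainerman [IK] proved uniqueness in higher dimensions from data on both characteristic boundaries.

For integrable equations, the idea of recovering the Weyl function of one datum from the other datum is due to L. A. and A. L. Sakhnovich; see the survey [S3]. For the sine-Gordon equation it gives uniqueness when $u_x$ is bounded in the quarter-plane [S2, Corollary 4.10]. Karpenko [Ka] recently obtained uniqueness under decay assumptions. The sinh-Gordon equation is the subject of [S1], which I have not been able to consult. The identity (1.4.1) below belongs to this circle of ideas, and I claim no priority for it in the case of smooth solutions. Our treatment needs only continuity, requires no bounds, and works in half-strips.

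The multiplier of Section 4 is of the dilation type used in the nonlinear Carleman estimates of Alexakis and Shao [AS]. We exploit the sign of $uV'-2V$ as Levine [L] did, and absorb cut-off errors in the manner of Mitidieri and Pohozaev [MP]. Section 7 uses the saturation technique of control theory, due to Jurdjevic and Kupka [JK]; see also Agrachev and Sarychev [AgS].

### 1.3. The various nonlinear regimes

Put $G(u)=uV'(u)-2V(u)$. We call $V\in C^2(\mathbb R)$ *regular* if:

- $V(0)=0$, and $uV'(u)>0$ for $u\ne0$;
- on each half-axis, $G(u)/u^2$ is nonnegative and nondecreasing in $|u|$ for large $|u|$.

The *Keller–Osserman condition* is
$$\int_{|u|>1}\frac{du}{\sqrt{V(u)}}<+\infty.\tag{KO}$$
Both properties hold for $\cosh u-1$, and for $\frac12m^2u^2+|u|^{p+1}$ with $p>1$. The potential $u^2\log^\alpha(e+u^2)$ is regular for $\alpha\ge1$, and satisfies (KO) exactly when $\alpha>2$.

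Let $\mathscr H$ be the space of real $g\in H^1(\mathbb R_{\ge0})$ with $\int_0^\infty y\,g'(y)^2dy<+\infty$. The last integral is the energy associated with Lorentz boosts. The table indicates, for three model equations, whether $g$ determines the solution.

| $V'(u)$ | $g=0$ | $g\in\mathscr H$ | arbitrary $g$ |
|---|---|---|---|
| $u$ | no | no | no |
| $u+u^3$ | yes | yes | no |
| $\sinh u$ | yes | yes | yes |

### 1.4. Liouville-type theorems

Let $q$ be a continuous real function on $\mathbb R_{\ge0}$, and let $\zeta>0$. By Lemma 3.1.1, exactly one solution of $\theta'=\zeta\sinh(\theta+q)$ exists on the whole half-line. We put
$$\mathbf N[q](\zeta)=-\theta(0).$$
The linearization of $\mathbf N$ at $q=0$ is $\zeta$ times the Laplace transform. Unlike that transform, $\mathbf N[q]$ is defined however fast $q$ grows.

**Theorem 1.4.1.** *Two solutions of $u_{xy}=\sinh u$ in a half-strip $\Sigma_A$ which agree on the ray $x=0$ agree throughout $\Sigma_A$. In particular, a solution in $\mathcal Q$ is determined by either one of its data. The two data are related by*
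$$\mathbf N[f](\zeta)+\mathbf N[g](1/\zeta)=u(0,0),\qquad \zeta>0.\tag{1.4.1}$$

The proof is given in Section 3. The next two theorems do not use integrability. The first says that no energy is exchanged with the far end of a half-strip.

**Theorem 1.4.2.** *Let $V$ be regular and satisfy* (KO). *Every solution of locally finite energy in $\Sigma_A$ satisfies*
$$\int_0^xV(f(s))\,ds+\frac12\int_0^\infty u_y(x,y)^2dy=\frac12\int_0^\infty g'(y)^2dy,\qquad 0\le x<A,\tag{1.4.2}$$
*where both sides may be infinite. In particular, $g=0$ forces $u=0$.*

**Theorem 1.4.3.** *Let $V$ be regular and satisfy* (KO), *and suppose that $V''(u)=m^2+O(u^2)$ as $u\to0$, with $m>0$. For each $g\in\mathscr H$, exactly one solution of locally finite energy in $\mathcal Q$ has $u(0,\cdot)=g$. The map $\mathbf T:g\mapsto f$ is an involution of $\mathscr H$, and*
$$\frac12\int_0^\infty f'^2=\int_0^\infty V(g),\qquad \int_0^\infty V(f)=\frac12\int_0^\infty g'^2,\tag{1.4.3}$$
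$$\int_0^\infty x f'(x)^2dx=\int_0^\infty y\,g'(y)^2dy.\tag{1.4.4}$$

These solutions are the nonlinear counterparts of the stable solutions of [H], and $\mathbf T$ is the counterpart of the Hankel transform. Stability is here a conclusion, since there are no other solutions with the same datum.

**Corollary 1.4.4.** *For the sinh-Gordon equation, the identities (1.4.3) hold in $[0,+\infty]$ for every solution of locally finite energy in $\mathcal Q$.*

These three results are proved in Section 5. In $d+1$ space dimensions the equation becomes
$$u_{xy}+\Delta_zu=V'(u),\qquad z\in\mathbb R^d.\tag{1.4.5}$$

**Theorem 1.4.5.** *Let $V$ be regular and satisfy* (KO), *with $G\ge0$ and $V''(0)>0$. Let $u\in C^2(\Sigma_A\times\mathbb R^d)$ solve (1.4.5) and vanish for $x=0$. If*
$$\liminf_{r\to+\infty}\frac1{r^2}\int_0^A\!\!\int_{|z|<r}u_x(x,0,z)^2\,dz\,dx=0,\tag{1.4.6}$$
*then $u=0$.*

Only the cross-section $y=0$ enters (1.4.6). The theorem applies to $\sinh u$ and to $m^2u+|u|^{p-1}u$ for all $p>1$ and all $d$, including the energy-supercritical range. The proof is in Section 6.

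### 1.5. Sharpness of the Liouville-type theorems

**Theorem 1.5.1.** *If $V$ is regular and* (KO) *fails, then there is a nonzero solution of locally finite energy in $\mathcal Q$ with $g=0$.*

So (KO) is the exact condition in Theorem 1.4.2. In view of Theorem 1.4.1, one might expect that it also gives uniqueness for arbitrary data. This is false.

**Theorem 1.5.2.** *Let $V\in C^\infty(\mathbb R)$, with $V\ge0$ and $V(0)=0$. Suppose that*
$$V''(u)\to+\infty,\qquad V'''(u)/V''(u)\to0,\qquad |u|\to+\infty.\tag{1.5.1}$$
*Then (1.1.1) has two distinct solutions in $C^\infty(\mathcal Q)$ which agree to infinite order on the ray $x=0$.*

In particular, Theorem 1.4.1 fails when $\sinh u$ is replaced by any of its nonlinear Taylor polynomials. Both theorems are proved in Section 7.

### 1.6. Further questions

I do not know whether $\mathscr H$ can be replaced by $H^1$ in the uniqueness part of Theorem 1.4.3, or whether (1.4.6) can be omitted. Theorems 1.4.1 and 1.5.2 leave open the other nonlinearities of exponential growth. They suggest that uniqueness for arbitrary data may be tied to integrability.

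## 2. Classical properties of the characteristic problem

### 2.1. The evolution equation

Let $\mathscr X=\{v\in C[0,a]:v(0)=0\}$, with the supremum norm, and let $\mathbf Jv(x)=\int_0^xv$. In terms of the *state* $v(y)=u(\cdot,y)-g(y)$, equation (1.1.2) becomes
$$\dot v=\mathbf J\,V'(g(y)+v).\tag{2.1.1}$$
The right-hand side is Lipschitz on bounded sets. Hence (2.1.1) is locally uniquely solvable in both directions, and $f,g$ together determine $u$.

Existence on a given compact interval is stable under small changes of the initial state, and under bounded a.e. convergence of $g$. The solution depends continuously on both. Its restriction to $[0,a']$ depends only on $g$ and the restriction of the initial state. If $V$, $g$ and the initial state are smooth, then differentiation of (1.1.2) shows that $u$ is smooth and depends continuously in $C^\infty$ on that state.

The identities $\partial_y(\frac12u_x^2)=\partial_xV(u)$ and $\partial_yV(u)=\partial_x(\frac12u_y^2)$ give
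$$\Big[\frac12\int_0^xu_x(s,y)^2ds\Big]_{y_1}^{y_2}=\int_{y_1}^{y_2}\big(V(u(x,y))-V(g(y))\big)dy,\tag{2.1.2}$$
$$\Big[\int_0^xV(u(s,y))\,ds\Big]_{y_1}^{y_2}=\frac12\int_{y_1}^{y_2}\big(u_y(x,y)^2-g'(y)^2\big)dy.\tag{2.1.3}$$
By (1.1.2) and Fubini's theorem, the first requires only $f\in H^1_{\rm loc}$, and the second only $g\in H^1_{\rm loc}$.

### 2.2. Solving backward

If $V\ge0$, then (2.1.2) bounds the $H^1$ norm of the state as $y$ decreases. Thus *an $H^1$ state can always be continued backward* to $y=0$.

**Lemma 2.2.1.** *Let $V\ge0$, and let $g$ be continuous with $\int_0^\infty V(g)<+\infty$. Then there is a solution in $\mathcal Q$ with datum $g$ such that*
$$\frac12\int_x^\infty f'^2\le\int_0^\infty V(u(x,y))\,dy,\qquad x\ge0.\tag{2.2.1}$$

*Proof.* Solve backward from the state $0$ at $y=Y$. By (2.1.2), the resulting solution satisfies
$$\frac12\int_0^\infty u_x(s,y)^2ds\le\int_y^\infty V(g).$$
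This bound and (2.1.1) give local boundedness and equicontinuity, uniformly in $Y$. A subsequence converges as $Y\to+\infty$ to a solution with the same bound, so that $\int u_x(s,y)^2ds\to0$ as $y\to+\infty$. Subtract (2.1.2) at $x$ from (2.1.2) at $x'>x$, with $y_1=0$. Discard the integral of $V(u(x',\cdot))$, and let $y_2$ and then $x'$ tend to infinity. This gives (2.2.1). ∎

## 3. Uniqueness for the sinh-Gordon equation

### 3.1. The nonlinear Laplace transform

Put $\omega(t)=4\operatorname{artanh}e^{-t}$, and consider
$$\theta'=\zeta\sinh(\theta+q).\tag{3.1.1}$$

**Lemma 3.1.1.** *A solution of (3.1.1) with prescribed value at $T>0$ exists on $[0,T]$, where $|\theta|\le\max\{|\theta(T)|,\max_{[0,T]}|q|\}$. Any two solutions on $[0,T]$ satisfy*
$$|\theta_1(0)-\theta_2(0)|\le\omega(\zeta T).\tag{3.1.2}$$
*Exactly one solution exists on $\mathbb R_{\ge0}$.*

*Proof.* Where $|\theta|>\max_{[0,T]}|q|$, the derivative $\theta'$ has the sign of $\theta$. This gives the first assertion.

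If $\delta=\theta_1-\theta_2>0$, then $\delta'\ge2\zeta\sinh(\delta/2)$, that is, $(\log\tanh(\delta/4))'\ge\zeta$. Since $\tanh<1$, we obtain (3.1.2).

By (3.1.2) and its translates, the solutions with $\theta(T)=0$ converge locally uniformly as $T\to+\infty$. The limit is a solution on the half-line, and it is unique by (3.1.2). ∎

In particular,
$$|\mathbf N[q](\zeta)|\le\max_{[0,1]}|q|+\omega(\zeta).\tag{3.1.3}$$

### 3.2. The relation between the two data

**Proposition 3.2.1.** *Let $u$ solve $u_{xy}=\sinh u$ in $[0,A]\times[0,B]$. Extend its data continuously to $\mathbb R_{\ge0}$ in any way. Then, for $\zeta>0$,*
$$\big|\mathbf N[f](\zeta)+\mathbf N[g](1/\zeta)-u(0,0)\big|\le\omega(A\zeta)+\omega(B/\zeta).$$

*Proof.* We solve the Bäcklund system
$$\theta_y=\zeta^{-1}\sinh(\theta+u),\qquad \eta_x=\zeta\sinh(\eta+u),\qquad\theta+\eta+u=0\tag{3.2.1}$$
backward from the corner $(A,B)$, using Lemma 3.1.1. On the edge $x=A$, define $\theta$ by the first equation with $\theta(A,B)=0$, and define $\eta$ by the third. Extend $\eta$ along each horizontal segment by the second equation, and put $\theta=-\eta-u$. Then $(\theta+u)_x=\zeta\sinh\theta$, so that
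$$\theta(x,y)=\theta(A,y)+u(A,y)-u(x,y)-\zeta\int_x^A\sinh\theta(s,y)\,ds.$$
By (1.1.2), the difference $u(A,y)-u(x,y)$ has the continuous $y$-derivative $\int_x^A\sinh u\,ds$. Differentiating this Volterra equation in its parameter, we see that $\theta_y$ exists and
$$\partial_x\theta_y=\zeta\,\theta_y\cosh\theta-\sinh u.$$
The function $E=\theta_y-\zeta^{-1}\sinh(\theta+u)$ therefore satisfies
$$E_x=\zeta\,\theta_y\cosh\theta-\sinh u-\cosh(\theta+u)\sinh\theta=\zeta E\cosh\theta.$$
As $E=0$ for $x=A$, it vanishes everywhere, and (3.2.1) holds in the rectangle.

Apply (3.1.2) on the two edges through the origin:
$$|\eta(0,0)+\mathbf N[f](\zeta)|\le\omega(A\zeta),\qquad|\theta(0,0)+\mathbf N[g](1/\zeta)|\le\omega(B/\zeta).$$
Since $\theta+\eta=-u$, the assertion follows. ∎

### 3.3. Inversion, and the proof of Theorem 1.4.1

Let $H$ be a locally integrable, real, positive definite $2\times2$ matrix function on $\mathbb R_{\ge0}$ with $\det H=1$. For $\operatorname{Im}\tau>0$, the solutions of
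$$\begin{pmatrix}0&-1\\1&0\end{pmatrix}\Phi'=\tau H\Phi,\qquad\int_0^\infty\Phi^*H\Phi<+\infty,$$
form a one-dimensional space. The *Weyl function* is $W_H(\tau)=\Phi_2(0)/\Phi_1(0)$. We use the local form of de Branges' uniqueness theorem, in the case of determinant one.

**Theorem 3.3.1** (Langer–Woracek [LW]). *If $W_{H_1}(ir)-W_{H_2}(ir)=O(e^{-2Ar})$ as $r\to+\infty$, then $H_1=H_2$ a.e. on $[0,A]$.*

Take $H=\operatorname{diag}(e^{-q},e^q)$, and let $\theta$ be the global solution of (3.1.1) with $\zeta=2r$. Put
$$p(x)=\exp\Big(-r\int_0^xe^{q+\theta}\Big),\qquad\Phi=(p,\ ie^\theta p).$$
Differentiation shows that $\Phi$ solves the system with $\tau=ir$, and that $(e^\theta p^2)'=-r\,\Phi^*H\Phi$. Thus $\Phi^*H\Phi$ is integrable, and
$$W_H(ir)=i\exp\big(-\mathbf N[q](2r)\big).\tag{3.3.1}$$

*Proof of Theorem 1.4.1.* Let two solutions in $\Sigma_A$ have the same datum $g$, and extend their data $f_1,f_2$ continuously to $\mathbb R_{\ge0}$. Letting $B\to+\infty$ in Proposition 3.2.1, we get
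$$|\mathbf N[f_1](\zeta)-\mathbf N[f_2](\zeta)|\le2\omega(A\zeta)=O(e^{-A\zeta}),\qquad\zeta\to+\infty.$$
By (3.1.3), (3.3.1) and Theorem 3.3.1, we have $f_1=f_2$ on $[0,A]$. The solutions then coincide by Subsection 2.1. For a solution in $\mathcal Q$, letting $A,B\to+\infty$ in Proposition 3.2.1 gives (1.4.1). ∎

## 4. A weighted estimate

In this section $V$ is regular and satisfies (KO), and $d\ge0$. The constants $c,C>0$ depend only on $V$, $d$ and $A$.

### 4.1. The weight

**Lemma 4.1.1.** *There are $s_1\in\mathbb R_{>0}$ and $\phi\in C^2[0,s_1)$, tending to $+\infty$ at $s_1$, such that*
$$\phi\ge1,\qquad d+1\le\phi'\le C\phi^{3/2},\qquad0<\phi''\le\phi^2,$$
*and $G(u)\ge\phi''(s)u^2$ whenever $|u|\ge e^{\phi(s)/2}$.*

*Proof.* The function $\gamma_\pm(t)=e^{-2t}G(\pm e^t)$ is the derivative of $e^{-2t}V(\pm e^t)$, and is eventually nonnegative and nondecreasing. Hence $e^{-2t}V(\pm e^t)\le C+t\gamma_\pm(t)$ for large $t$. By (KO), it follows that $\gamma_\pm\to+\infty$ and $\int^\infty(t\gamma_\pm)^{-1/2}dt<+\infty$. The function $\gamma=\min\{\gamma_+,\gamma_-,t^2\}$ has the same two properties.

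Fix $t_0\ge1$ beyond which $\gamma_\pm$ are positive and nondecreasing, and solve
$$\phi''=\gamma(\phi/2),\qquad\phi(0)=2t_0,\qquad\phi'(0)=d+1.$$
Then $\phi'^2=(d+1)^2+2\int_{2t_0}^\phi\gamma(t/2)\,dt$. This is at most $C\phi^3$. It is at least $\phi\,\gamma(\phi/4)$ once $\phi\ge4t_0$, so $\phi$ blows up at a finite point $s_1$. The remaining assertions follow from the definition of $\gamma$. ∎

We define the following functions of $s$:
$$k=e^{-2\phi},\quad h=\int_s^{s_1}k,\quad\lambda=\frac{dh-k}{2},\quad\beta=\phi'-\frac d2,\quad\mu=\frac{k\beta}{2}.$$
Taking $\phi$ as the variable of integration in $h$, we find
$$c\,k\phi^{-3/2}\le h\le\frac k{2d+2},\qquad-\frac k2\le\lambda\le-\frac k4.\tag{4.1.1}$$
The functions $h,\lambda,\mu,k\beta^2,k\phi''$ are bounded and tend to $0$ at $s_1$.

### 4.2. The multiplier

Put $\Lambda=e^{2s_1}$ and $a=A/(\Lambda-1)$. For a parameter $b\ge1/a$, let
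$$\rho^2=4(x+a)(y+b)+|z|^2,\qquad s=\frac12\log\frac{\rho^2}{4ab},$$
$$\Omega=\{x\ge0,\ y\ge0,\ s<s_1\},\qquad\Omega_0=\Omega\cap\{y=0\}.$$
In $\Omega$ we have $x<A$, $y<\Lambda b$ and $|z|^2<4\Lambda ab$. As $b\to+\infty$,
$$h\to h\big(\tfrac12\log(1+x/a)\big)>0\quad\text{pointwise for }0\le x<A.\tag{4.2.1}$$
If $d=0$, then $h$ equals this limit on $\Omega_0$.

**Proposition 4.2.1.** (a) *If $d=0$ and $u$ is a solution of locally finite energy in $\Sigma_A$, then*
$$b\int_{\Omega_0}hV(u)\le C\int_{\Omega_0}(u^2+u_x^2)+Cg(0)^2+Cb\Big(1+\int_0^\infty g'^2\Big).$$
(b) *Suppose that $G\ge0$ and $V''(0)>0$. If $u\in C^2(\Sigma_A\times\mathbb R^d)$ solves (1.4.5) and vanishes for $x=0$, then*
$$\int_\Omega hV(u)+b\int_{\Omega_0}hV(u)\le C\int_{\Omega_0}(u^2+u_x^2)+Cb^{1+d/2}e^{-cb^{2/7}}.$$

*Proof.* Suppose first that $u\in C^2$. Write
$$S=(x+a)\partial_x+(y+b)\partial_y+z\cdot\nabla_z,\qquad Du=(\tfrac12u_y,\tfrac12u_x,\nabla_zu),\qquad\Gamma=u_xu_y+|\nabla_zu|^2.$$
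Then $Ss=1$, $\operatorname{div}S=d+2$ and $\operatorname{div}Du=V'(u)$. Moreover, $Du\cdot\nabla s=\rho^{-2}Su$ and $Du\cdot\nabla(Su)=\Gamma+\frac12S\Gamma$. Consider the vector field
$$\mathcal F=(hSu+\lambda u)Du-h\big(\tfrac12\Gamma+V(u)\big)S+\mu\rho^{-2}u^2S.$$
In its divergence, the coefficient of $\Gamma$ is $\frac12(k-dh)+\lambda=0$. What remains is
$$\operatorname{div}\mathcal F=\lambda G-2hV+\rho^{-2}\big(-k(Su)^2+(\lambda'+2\mu)uSu+(\mu'+d\mu)u^2\big).$$
Since $\lambda'=2\mu=k\beta$ and $\mu'+d\mu=\frac12k\phi''-k\beta^2$, this gives
$$-\operatorname{div}\mathcal F=k\rho^{-2}(Su-\beta u)^2+hV-R,\qquad R:=\frac{k\phi''}{2\rho^2}u^2-|\lambda|G-hV.\tag{4.2.2}$$

*The remainder.* We have $\rho^2\ge4ab\ge4$. By Lemma 4.1.1 and (4.1.1), $R\le0$ where $|u|\ge e^{\phi/2}$. Elsewhere the first term of $R$ is at most $\phi^2e^{-\phi}$. As $G$ is bounded below, $R\le C$ in all cases.

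In case (b) we have $G\ge0$ and $V\ge cu^2$. By (4.1.1), $R>0$ then forces $\phi^{7/2}\ge cb$. Hence $R\le C\exp(-cb^{2/7})$. In both cases the volume of $\Omega$ is at most $Cb^{1+d/2}$.

*The boundary terms.* Since $\mathcal F\to0$ as $s\to s_1$, integration of (4.2.2) gives
$$\int_\Omega hV\le\int_{\Omega_0}\mathcal F^y+\int_{\Omega\cap\{x=0\}}\mathcal F^x+\int_\Omega R.$$
On $\Omega_0$,
$$\mathcal F^y=\frac h2\big((x+a)u_x^2+u_x\,z\cdot\nabla_zu-b|\nabla_zu|^2\big)-bhV+\frac\lambda2uu_x+\frac{\mu b}{\rho^2}u^2.$$
Here $u_x\,z\cdot\nabla_zu-b|\nabla_zu|^2\le|z|^2u_x^2/(4b)\le\Lambda a\,u_x^2$. Consequently
$$\mathcal F^y\le C(u^2+u_x^2)-bhV.$$
In case (b), $\mathcal F^x=0$ for $x=0$, and the estimate follows. In case (a), on $x=0$,
$$\mathcal F^x=\frac h2(y+b)g'^2-ahV(g)+\frac\lambda2gg'+\frac{\mu a}{\rho^2}g^2\le C\big(b\,g'^2+b^{-1}g^2\big).$$
The estimate follows from $\int_0^{\Lambda b}g^2\le Cb\,g(0)^2+Cb^2\int_0^\infty g'^2$.

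*Locally finite energy.* On a compact rectangle, replace $f$, $g$ and $V'(u)$ in (1.1.2) by smooth approximations, converging in $H^1$, in $H^1$ and uniformly, respectively. For the resulting functions $u_j$, the identity (4.2.2) acquires the term $-(hSu_j+\lambda u_j)(\partial_x\partial_yu_j-V'(u_j))$. This term tends to $0$ in $L^1(\Omega)$, and all other integrals converge. ∎

## 5. Uniqueness under the Keller–Osserman condition

### 5.1. The energy identity

*Proof of Theorem 1.4.2.* Put $P(x,y)=\int_0^xV(u(s,y))\,ds$. If $g'\notin L^2$, then (2.1.3) shows that both sides of (1.4.2) are infinite. Assume that $g'\in L^2$, and fix $x_0<x_1<x_2<A$. By (2.1.3), it suffices to prove that $P(x_0,y)\to0$ along some sequence $y\to+\infty$. From now on, constants may depend on $u$ and the $x_j$.

Apply Proposition 4.2.1(a) to $u(x,y+y_0)$, divide by $b$, and let $b\to+\infty$. The terms involving the values of $u$ on the line $y=y_0$ disappear from the right-hand side. By (4.2.1),
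$$P(x_2,y_0)\le C,\qquad y_0\ge0.$$
It follows from (2.1.3) that $\int_0^\infty u_y(x,y)^2dy\le C$ for $x\le x_2$. Hence
$$K(y)=g'(y)^2+\int_0^{x_1}u_y(s,y)^2ds$$
is integrable on $\mathbb R_{\ge0}$.

Averaging (2.1.2) over $x\in[x_1,x_2]$ gives $\int_0^{x_1}u_x(s,y)^2ds\le C(1+y)$. Moreover $\int_0^{x_1}u^2ds\le C$, because $u^2\le C(1+V(u))$, and $g(y)^2\le C(1+y)$. For almost every $y$, we substitute $V'(u)=\partial_su_y$ and integrate by parts:
$$\int_0^{x_1}(x_1-s)\,uV'(u)\,ds=-x_1gg'-\int_0^{x_1}u_y\,\partial_s\big((x_1-s)u\big)ds\le C\sqrt{(1+y)K(y)}.$$
Since $K$ is integrable and $1/(1+y)$ is not, the left-hand side tends to $0$ along a sequence $y\to+\infty$. Regularity gives $V(u)\le\epsilon+C_\epsilon uV'(u)$ for each $\epsilon>0$. Hence $P(x_0,y)\to0$ along that sequence, and (1.4.2) is proved.

If $g=0$, then (1.4.2) gives $f=0$, and so $u=0$. ∎

Apply the theorem to translates of $u$, and also with $x$ and $y$ interchanged. Every solution of locally finite energy in $\mathcal Q$ then satisfies
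$$\int_0^\infty V(u(x,y))\,dx\le\frac12\int_y^\infty g'^2,\qquad\int_0^\infty V(u(x,y))\,dy\le\frac12\int_x^\infty f'^2.\tag{5.1.1}$$

### 5.2. The stable solutions

*Proof of Theorem 1.4.3.* The hypotheses give $V(u)\ge cu^2$.

*Uniqueness.* Let $u_1,u_2$ have the same datum $g\in\mathscr H$, and put
$$P_j(y)=\int_0^\infty V(u_j(x,y))\,dx.$$
By (5.1.1), $P_j$ tends to $0$ and is integrable. Thus $\int_0^\infty V(u_j(a,y))\,dy<+\infty$ for almost every $a$. Fix $a$ for which this holds with $j=1,2$.

By (2.1.2), $u_j(\cdot,y)$ is bounded in $H^1[0,a]$, uniformly in $y$. With norms taken over $[0,a]$,
$$\|u_j(\cdot,y)\|_\infty^4\le C\|u_j(\cdot,y)\|_{2}^2\,\|u_j(\cdot,y)\|_{H^1}^2\le CP_j(y).$$
The difference $w=u_1-u_2$ satisfies $w_{xy}=(m^2+\kappa)w$, where $|\kappa|\le C(u_1^2+u_2^2)$. Hence $\|\kappa(\cdot,y)\|_\infty^2$ is integrable in $y$.

Put $M(y)=\int_0^a(a-x)w^2dx$. Since $w_y(0,y)=0$,
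$$\frac{m^2}2M'=\int_0^a(a-x)(w_{xy}-\kappa w)w_y\,dx=\int_0^a\Big(\frac12w_y^2-(a-x)\kappa ww_y\Big)dx\ge-\frac a2\|\kappa\|_\infty^2M.$$
Therefore $M(y)\ge cM(0)$ for all $y$. But $M\le C(P_1+P_2)\to0$, so $M(0)=0$. As $a$ may be arbitrarily large, $f_1=f_2$, and $u_1=u_2$.

*Existence and the identities.* For $g\in\mathscr H$ we have $\int V(g)<+\infty$, so Lemma 2.2.1 provides a solution. It has locally finite energy, and by (5.1.1) equality holds in (2.2.1). The case $x=0$ is the first identity in (1.4.3). Integrating in $x$ and using (5.1.1) again, we get
$$\frac12\int_0^\infty xf'^2=\iint_{\mathcal Q}V(u)\le\frac12\int_0^\infty yg'^2,\qquad\int_0^\infty V(f)\le\frac12\int_0^\infty g'^2.$$
Thus $f\in\mathscr H$. By uniqueness, $(x,y)\mapsto u(y,x)$ is the solution associated with the datum $f$. Hence $\mathbf Tf=g$, and the relations just proved hold with $f$ and $g$ interchanged. This completes (1.4.3) and (1.4.4). ∎

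*Proof of Corollary 1.4.4.* By (5.1.1), $\int V(g)\le\frac12\int f'^2$. If the left-hand side is finite, Theorem 1.4.1 identifies $u$ with the solution of Lemma 2.2.1, and (2.2.1) gives the reverse inequality. The other identity follows by symmetry. ∎

## 6. Uniqueness in higher dimensions

*Proof of Theorem 1.4.5.* Since $u=0$ for $x=0$, we have $\int_0^Au^2dx\le A^2\int_0^Au_x^2dx$. Taking $r^2=4\Lambda ab$ in (1.4.6), we see that $\int_{\Omega_0}(u^2+u_x^2)=o(b)$ along a sequence $b\to+\infty$.

Divide the estimate of Proposition 4.2.1(b) by $b$ and pass to the limit along this sequence. By (4.2.1) and Fatou's lemma, $u(x,0,z)=0$ for all $x<A$ and all $z$.

The integral over $\Omega_0$ on the right-hand side therefore vanishes for every $b$. The same estimate now gives $\int_\Omega hV(u)\to0$ as $b\to+\infty$. A second application of Fatou's lemma shows that $u=0$. ∎

## 7. Counterexamples

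### 7.1. Necessity of the Keller–Osserman condition

*Proof of Theorem 1.5.1.* After replacing $u$ by $-u$ if necessary, we may assume that the integral in (KO) diverges at $+\infty$. By regularity, $V'(u)/u=(G+2V)/u^2$ is eventually positive and nondecreasing. So $F(u)=\max_{[0,u]}V'$ equals $V'(u)$ for large $u$.

The solution of $U''=F(U)$ with $U(0)=2$ and $U'(0)=0$ satisfies $U'^2\le2V(U)+C$. It therefore exists on $\mathbb R_{\ge0}$, and
$$U(x+y)\ge2+\int_0^x\!\!\int_0^yF(U(s+t))\,dt\,ds.$$
Take $g=0$ and a smooth $f\ne0$ with $f(0)=0$ and $0\le f\le1$. Solve (2.1.1) with $V'(\max\{u,0\})$ in place of $V'(u)$. The solution is nonnegative, so it solves the original equation. As long as $u\le U(x+y)$, the formula (1.1.2) and the monotonicity of $F$ give $u\le U(x+y)-1$. The bound thus persists on each interval $[0,a]$, and the solution is global. ∎

### 7.2. The boundary datum as a control

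We now assume the hypotheses of Theorem 1.5.2. We regard $g$ as a control acting simultaneously on two copies of (2.1.1), and try to keep both from blowing up. In the linear equation, $g$ has no effect on the difference of the two states. Here it has a large one.

For $\mathbf v,\mathbf v'\in\mathscr X\times\mathscr X$, write $\mathbf v\leadsto\mathbf v'$ if piecewise constant controls steer $\mathbf v$ arbitrarily close to $\mathbf v'$. By continuous dependence, this relation is transitive. For fixed $\mathbf v$, the set of such $\mathbf v'$ is closed.

Let $Z:\mathscr X\to\mathscr X$ be Lipschitz on bounded sets, and let its flow act on both components. Call $Z$ *admissible* if $\mathbf v\leadsto e^{tZ}\mathbf v$ whenever $t\ge0$ and the flow exists up to time $t$. Admissible fields obey three rules.

1. They form a convex cone. This follows by rescaling time and by the product formula $(e^{tZ_1/n}e^{tZ_2/n})^n\mathbf v\to e^{t(Z_1+Z_2)}\mathbf v$.
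2. A limit of admissible fields, uniformly on bounded sets, is admissible if it is Lipschitz on bounded sets. This follows from Gronwall's inequality.
3. If $Z$ and the constant fields $\pm q$ are admissible, then so is $Z(\cdot+q)$. Indeed, its flow is $v\mapsto e^{tZ}(v+q)-q$.

**Lemma 7.2.1.** *All constant fields $q\in\mathscr X$ are admissible. So is $v\mapsto\mathbf J(\kappa v)$, for every continuous $\kappa\ge0$.*

*Proof.* The fields $Z_c(v)=\mathbf JV'(c+v)$, $c\in\mathbb R$, are admissible by definition. By (1.5.1) and l'Hôpital's rule, $V''/V'\to0$ at infinity. Hence, uniformly for bounded $v$,
$$\frac{V'(c+v)}{V'(c)}\to1,\qquad\frac{V'(c+v)-V'(c)}{V''(c)}\to v,\qquad|c|\to+\infty.\tag{7.2.1}$$
Letting $c\to\pm\infty$ in $Z_c/|V'(c)|$, we see that the constant fields $\pm\mathbf J1$ are admissible. Letting $c\to+\infty$ in $(Z_c-V'(c)\mathbf J1)/V''(c)$, we see that $v\mapsto\mathbf Jv$ is admissible.

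If $\pm q$ are admissible, then so are $t^{-1}\mathbf J(v\pm tq)$ for $t>0$, and their limits $\pm\mathbf Jq$. Thus all polynomials vanishing at $0$ are admissible. By Weierstrass' theorem, so is every $q\in\mathscr X$.

Consequently $Z_0(v+q)-Z_0(q)$ is admissible for every $q\in\mathscr X$. Given an interval $I\subset[0,a]$, let $q$ tend boundedly a.e. to $c1_I$. Then divide by $V''(c)$ and let $c\to+\infty$. By (7.2.1) and $V''(c)\to+\infty$, the limit is $\mathbf J(1_Iv)$. Positive combinations and limits give $\mathbf J(\kappa v)$. ∎

The constant fields give $(v_1,v_2)\leadsto(v_1-v_2,0)$. For $w,w'\in\mathscr X$, we abbreviate $(w,0)\leadsto(w',0)$ to $w\leadsto w'$.

**Lemma 7.2.2.** *Let $w\in\mathscr X$, and let $\sigma\in\mathscr X\cap C^1$ be nondecreasing. If $w>0$ on $\operatorname{supp}\sigma'$, then $w\leadsto w+\sigma$. If $w<0$ on $\operatorname{supp}\sigma'$, then $w\leadsto w-\sigma$.*

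*Proof.* In the first case, put $\kappa_t=\sigma'/(w+t\sigma)$ on $\operatorname{supp}\sigma'$, and $\kappa_t=0$ elsewhere. This function is nonnegative and jointly continuous for $0\le t\le1$. The path $w_t=w+t\sigma$ solves $\dot w_t=\mathbf J(\kappa_tw_t)$. Freeze $\kappa_t$ on short time intervals, apply Lemma 7.2.1, and pass to the limit. The second case is the same, with $\kappa_t=-\sigma'/(w-t\sigma)$. ∎

### 7.3. Prolonging a pair of solutions

A tiny oscillation near $x=0$ allows us to remove the difference of the two states everywhere else.

**Proposition 7.3.1.** *Let $v_1,v_2\in\mathscr X$ be smooth and agree near $0$. There is a function $\psi\in C_c^\infty(0,a)$, arbitrarily small in any given $C^n$ norm, with the following property. For some piecewise constant control, the solutions of (2.1.1) starting from $v_1+\psi$ and $v_2$ both exist for at least unit time.*

*Proof.* Let $w=v_1-v_2$ vanish on $[0,\delta_0]$. Put $\sigma_\pm=\mathbf J\max\{\mp\partial_xw,0\}$, so that $w+\sigma_+-\sigma_-=0$, and let
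$$L=1+\|w\|+\|\sigma_+\|+\|\sigma_-\|.$$
Let $0<\delta<\delta_0$, and choose disjoint closed intervals $I_1<I_2<I_3$ in $(0,\delta)$. Take $\psi\in C_c^\infty(0,\delta)$, with $|\psi|\le1$, positive on $I_1\cup I_3$ and negative on $I_2$. Let $\sigma_j$ be a smooth nondecreasing step from $0$ to $1$, with derivative supported in $I_j$.

Starting from $w+\psi$, apply Lemma 7.2.2 five times, in the following order.

| Term added | Its derivative is supported in | The current state there |
|---|---|---|
| $L\sigma_3$ | $I_3$ | $\psi>0$ |
| $\sigma_+$ | $[\delta_0,a]$ | $w+L>0$ |
| $-2L\sigma_2$ | $I_2$ | $\psi<0$ |
| $-\sigma_-$ | $[\delta_0,a]$ | $w+\sigma_+-L<0$ |
| $L\sigma_1$ | $I_1$ | $\psi>0$ |

We obtain $(v_1+\psi,v_2)\leadsto(w^*,0)$, where
$$w^*=\psi+L(\sigma_1-2\sigma_2+\sigma_3).$$
This function is supported in $(0,\delta)$, and $|w^*|\le L+1$.

Now use the control $g=0$. The state $0$ is stationary, since $V'(0)=0$. Write the solution starting from $w^*$ as $w^*+r$. As long as $\|r\|\le1$,
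$$\|\dot r\|\le\delta\max_{|u|\le L+2}|V'(u)|+a\max_{|u|\le1}|V''(u)|\,\|r\|.$$
Since $L$ does not depend on $\delta$, Gronwall's inequality shows that this solution exists for unit time if $\delta$ is small. The same is then true of all pairs sufficiently close to $(w^*,0)$, and such a pair can be reached from $(v_1+\psi,v_2)$.

The choice of $\delta$ is independent of $\psi$, so $\psi$ may be multiplied by any small positive constant. ∎

### 7.4. The construction

*Proof of Theorem 1.5.2.* We construct smooth solutions $u_1^n,u_2^n$ on rectangles $R_n=[0,n]\times[0,Y_n]$, with $Y_n\ge n$, which agree near the edge $x=0$.

On $R_1=[0,1]^2$, take $g=0$ and solve backward from two states at $y=1$. One is $0$, and the other is a nonzero function in $C_c^\infty(0,1)$. Put $\epsilon=\frac12\max_{R_1}|u_1^1-u_2^1|>0$.

Given the $n$th pair, extend its states at $y=Y_n$ smoothly to $[0,n+1]$, and apply Proposition 7.3.1 with $a=n+1$. Continue the states $v_1+\psi$ and $v_2$ backward to $y=0$ with the old datum $g$, which is possible by Subsection 2.2. If $\psi$ is small enough in a sufficiently high norm, the new solutions differ from the old by less than $2^{-n}\epsilon$ in $C^n(R_n)$.

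Continue the same states forward, up to some $Y_{n+1}\ge Y_n+1$, with the control supplied by the proposition. That control is a bounded a.e. limit of smooth functions which prolong the old $g$ smoothly. By Subsection 2.1, we may replace it by one of them. The new solutions are then smooth on $R_{n+1}$. They agree near $x=0$, because their states at $y=Y_n$ do.

The two sequences converge in $C^\infty$ on compact sets to solutions $u_1,u_2$ in $\mathcal Q$, which agree to infinite order on $x=0$. On $R_1$, each limit is within less than $\epsilon$ of the corresponding initial solution. Hence $u_1\ne u_2$. ∎

## References

[AgS] A. A. Agrachev, A. V. Sarychev, Navier–Stokes equations: controllability by means of low modes forcing. *J. Math. Fluid Mech.* 7 (2005), 108–152.

[AS] S. Alexakis, A. Shao, Global uniqueness theorems for linear and nonlinear waves. arXiv:1412.1537.

[BSZ] J. C. Baez, I. E. Segal, Z. Zhou, The global Goursat problem and scattering for nonlinear wave equations. *J. Funct. Anal.* 93 (1990), 239–269.

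[B] H. Brezis, Semilinear equations in $\mathbb R^N$ without condition at infinity. *Appl. Math. Optim.* 12 (1984), 271–282.

[H] H. Hedenmalm, Liouville phenomenon for the Klein-Gordon equation in $1+1$ dimensions. arXiv:2603.03868.

[IK] A. D. Ionescu, S. Klainerman, Uniqueness results for ill-posed characteristic problems in curved space-times. *Comm. Math. Phys.* 285 (2009), 873–900.

[JK] V. Jurdjevic, I. Kupka, Polynomial control systems. *Math. Ann.* 272 (1985), 361–368.

[Ka] I. Karpenko, The sine Gordon equation in light-cone coordinates on the half lines revisited: a Riemann–Hilbert approach. arXiv:2606.24704.

[Ke] J. B. Keller, On solutions of $\Delta u=f(u)$. *Comm. Pure Appl. Math.* 10 (1957), 503–510.

[Kh] S. Kharibegashvili, On the existence or the absence of global solutions of the Cauchy characteristic problem for some nonlinear hyperbolic equations. *Bound. Value Probl.* 2005, no. 3, 359–376.

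[Ki] T. Kiguradze, Global and blow-up solutions of the characteristic initial value problem for second order nonlinear hyperbolic equations. *Mem. Differential Equations Math. Phys.* 49 (2010), 121–138.

[LW] M. Langer, H. Woracek, A local inverse spectral theorem for Hamiltonian systems. *Inverse Problems* 27 (2011), 055002.

[L] H. A. Levine, Instability and nonexistence of global solutions to nonlinear wave equations of the form $Pu_{tt}=-Au+\mathcal F(u)$. *Trans. Amer. Math. Soc.* 192 (1974), 1–21.

[MP] E. Mitidieri, S. I. Pohozaev, A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities. *Proc. Steklov Inst. Math.* 234 (2001).

[O] R. Osserman, On the inequality $\Delta u\ge f(u)$. *Pacific J. Math.* 7 (1957), 1641–1647.

[S1] L. A. Sakhnovich, A hyperbolic sine-Gordon equation. *Izv. Vyssh. Uchebn. Zaved. Mat.* 1991, no. 1, 54–63.

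[S2] A. L. Sakhnovich, Sine-Gordon theory in a semi-strip. arXiv:1001.4142.

[S3] A. L. Sakhnovich, Evolution of Weyl functions and initial-boundary value problems. arXiv:1507.08796.
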